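\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Surface gravities of stationary horizons\\[4pt]
that are neither Killing nor smooth}

\vspace{24pt}
\underline{ABSTRACT}
\end{center}
The surface gravity and angular velocities of a Killing horizon can be read from the inverse metric. We extend this method to every stationary axisymmetric event horizon with spherical sections, and to its higher-dimensional analogues. The horizon need not be Killing or differentiable, and its location need not be known. Each generator converges to a Killing orbit that is fixed by two algebraic equations, and its late-time surface gravity and angular velocities are given by the inverse metric there. One more invariant at such an orbit controls the differentiability of the horizon. For the disformed Kerr metric we prove that the event horizon exists, also beyond the known critical spin, and that almost all its generators share one explicit surface gravity. For positive disformal parameter we find the sharp threshold for the horizon to be $C^1$, and show that below it the horizon is generically only finitely differentiable.

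\tableofcontents

\section{Introduction}
The surface gravity $\kappa$ of a Killing horizon sets the temperature of Hawking radiation \cite{Hawking}. If a stationary axisymmetric black hole is circular, its horizon is Killing and $\kappa$ is constant \cite{Carter,RaczWald}, and explicit formulae are available \cite{BainesVisser}. Yang \cite{Yang} gave a formula that does not use circularity. For a non-degenerate Killing horizon $F=0$ and coordinates $v,\varphi^i$ that are regular on it,
\begin{equation}
\kappa=\frac{\nabla^\mu v\,\nabla_\mu g^{FF}}{2(g^{vF})^2}\,,\qquad
\Omega^i=\frac{g^{iF}}{g^{vF}}\,, \label{trick}
\end{equation}
where $g^{FF}=\nabla F\cdot\nabla F$, $g^{vF}=\nabla v\cdot\nabla F$ and $g^{iF}=\nabla\varphi^i\cdot\nabla F$.

Many rotating black holes beyond general relativity have no Killing horizon. Examples include the disformed Kerr metric \cite{Anson,BenAchour} and solutions of Einstein-aether, generalized Proca and Ho\v{r}ava gravity \cite{Adam,Fernandes,DP}. The horizon $r=R(\theta)$ then obeys a nonlinear differential equation, which is usually solved numerically under the assumption that $R$ is smooth. The closest work to ours is by Del Porro and Mazza \cite{DelPorro}, building on Refs.~\cite{Cropp,BabichevMazza}. They express the inaffinity, normal and peeling surface gravities in terms of the inverse metric and a given smooth profile $R(\theta)$. These quantities vary over the horizon and depend on a choice of normalization. The first two also differ from each other in general.

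We show that the profile is not needed, and that its smoothness cannot be taken for granted. Theorem~\ref{thm1} says that each generator has a limiting surface gravity and angular velocities. They are given by Eq.~\eqref{trick} at a point found without solving any differential equation. When such points are finite in number, the limits are piecewise constant over the horizon. Theorem~\ref{thm2} determines how differentiable the horizon can be at these points. Theorem~\ref{thm3} applies both results to the disformed Kerr metric, whose horizon was studied in Ref.~\cite{Anson} by Taylor expansion and numerical integration.

Some ingredients come from elsewhere. Eskin and Hall \cite{EskinHall} built horizons with corners from zero-energy null geodesics in $2+1$ dimensions. The equilibria of our planar system are the folded singular points of implicit differential equations \cite{Davydov}, and Lemma~\ref{lem2} is a version of the Poincar\'e--Dulac normal form \cite{IY}. The bound in Theorem~\ref{thm2}(i) was found in Ref.~\cite{Anson} for the disformed Kerr metric and a twice differentiable profile. The known smoothness theorems for stationary horizons \cite{CDGH,HM} rely on an energy condition. We assume no energy condition and no field equation.

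Section 2 states and proves the general results. Section 3 applies them to non-circular black holes, and section 4 gives a summary.

\section{The theorem}
\subsection{Set up}
Let $G=\mathbb R\times U(1)^p$ act by isometries on a smooth $n$-dimensional spacetime, with Killing fields $t,\psi_i$. Let $v$ be a function with timelike gradient, increasing to the future, such that $t(v)=1$ and $\psi_i(v)=0$. We use local coordinates $\{v,\varphi^i,y^A\}$ with $t=\partial_v$ and $\psi_i=\partial_{\varphi^i}$, so that the $y^A$ label the orbits of $G$.

Near the horizon the action is assumed to be free except on regular axes. At such an axis one combination of the $\psi_i$ is the rotation of a coordinate plane. We take the polar radius $z$ of that plane as one of the $y^A$, and let it take both signs.

Write $\psi_{ij}=g(\psi_i,\psi_j)$, which is positive definite off the axes, and let $\psi^{ij}$ be its inverse. Define
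\begin{equation}
\omega^i=-\psi^{ij}g_{jv}\,,\qquad \zeta=t+\omega^i\psi_i\,,\qquad
u=-g(\zeta,\zeta)\,,\qquad w=g^{AB}\partial_Au\,\partial_Bu\,.
\end{equation}
The vector $\zeta$ is orthogonal to the $\psi_i$. The set $u=0$ is called the rotosurface.

The components $g^{AB},g^{vA},g^{iA}$ are smooth across an axis. So are $\psi^{ij}g_{jv}$ and $\psi^{ij}g_{jA}$, because the products of the vanishing Killing field with the coordinate vectors are $O(z^2)$, while its own squared norm is $z^2$ times a positive function. Jacobi's identity for minors gives
\begin{equation}
\det(g^{AB})=u\,\frac{\det(\psi_{ij})}{|\det g|}\,, \label{jacobi}
\end{equation}
where the last factor is smooth and positive, also on an axis.

A \emph{stationary horizon} is a closed, achronal, $G$-invariant set $H$ with two properties. The section $H\cap\{v=0\}$ is compact, and from every point of $H$ there starts a future-inextendible null geodesic contained in $H$. We call these geodesics \emph{generators}. The event horizon of a stationary black hole with compact sections is of this kind \cite{Wald}. No differentiability of $H$ is assumed.

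We parametrize a generator $\gamma$ by $v$. Its tangent $\ell$ then satisfies $\nabla_\ell\ell=\kappa_\ell\,\ell$ for some function $\kappa_\ell$. We define
\begin{equation}
\kappa(\gamma)=\lim_{v\to\infty}\kappa_\ell\,,\qquad
\Omega^i(\gamma)=\lim_{v\to\infty}\frac{d\varphi^i}{dv}\,. \label{limits}
\end{equation}
Thus an affine parameter $\tau$ obeys $d\tau/dv=e^{\kappa(\gamma)v+o(v)}$. For a generator lying in an axis, $d\varphi^i/dv$ is understood through Eq.~\eqref{zam} below. On a Killing horizon these limits are the usual constants.

\subsection{Applying the Killing symmetries}
We call an orbit $y_*$ of $G$ a \emph{fixed orbit} if
\begin{equation}
u(y_*)=0\,,\qquad w(y_*)=0\,. \label{fixed}
\end{equation}
These equations do not involve the horizon.

\begin{theorem}\label{thm1}
{\rm(a)} Let $y_*$ be a fixed orbit, and put $\Omega^i=\omega^i(y_*)$. The Killing field $\chi=t+\Omega^i\psi_i$ is null on $y_*$ and obeys $\nabla_\chi\chi=\kappa\chi$ there. Equation~\eqref{trick} holds at $y_*$ for every invariant function $F$ with $dF\neq0$ and $g^{AB}\partial_BF=0$ at $y_*$. Moreover $\kappa=0$ if and only if $du=0$ at $y_*$, and
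\begin{equation}
dw=4\kappa^2\,du\qquad\text{at } y_*\,. \label{slicefree}
\end{equation}

{\rm(b)} Let $H$ be a stationary horizon such that $H/G$ is homeomorphic to a closed interval. Then every generator converges in $H/G$ to a fixed orbit. The limits \eqref{limits} exist and equal the values $\kappa,\Omega^i$ of that orbit.

{\rm(c)} Suppose in addition that $H$ contains only finitely many fixed orbits. Then one can delete finitely many points of $H/G$ so that $\kappa(\gamma)$ and $\Omega^i(\gamma)$ are constant on each remaining interval.
\end{theorem}

The hypothesis of (b) holds for every axisymmetric horizon with spherical sections in four dimensions. On a Killing horizon every orbit is fixed, so (a) contains the result of Ref.~\cite{Yang}.

Equation~\eqref{slicefree} extends the familiar formula $\kappa^2=\lim w/4u$ to fixed orbits. The quantities $u$ and $g^{AB}$ do not change under $v\to v+f(y)$ and $\varphi^i\to\varphi^i+f^i(y)$, even for singular $f,f^i$. Hence the fixed orbits, $|\kappa|$ and $\Omega^i$ can be computed without constructing regular slices.

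For the second theorem we take $p=n-3$, so that there are two coordinates $y^A$. At a fixed orbit with $\kappa\neq0$ we define
\begin{equation}
\epsilon=\frac1{2m}\Big(\frac{\Box u}{\kappa^2}-4\Big)\,,\qquad
m=\begin{cases}1&\text{off the axes,}\\2&\text{on an axis.}\end{cases} \label{epsdef}
\end{equation}

\begin{theorem}\label{thm2}
Let $p=n-3$, let $H$ be as in Theorem~\ref{thm1}(b), and let $y_*\subset H$ be a fixed orbit with $\kappa>0$. In suitable smooth coordinates $(x,z)$ centred at $y_*$, the horizon is a graph $x=X(z)$, and the following statements hold.

{\rm(i)} $\epsilon\le1/4$.

{\rm(ii)} If $\epsilon<0$, then $X$ is smooth up to $z=0$ on each side. The generators that converge to $y_*$ project to one smooth curve through $y_*$.

{\rm(iii)} If $0<\epsilon<1/4$, then no generator outside $y_*$ converges to $y_*$. On each side, either $X$ is smooth up to $z=0$, or
\begin{equation}
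X=S(z)+C|z|^{\nu}\big(1+o(1)\big)\,,\qquad
\nu=\frac{2}{1-\sqrt{1-4\epsilon}}\,, \label{expansion}
\end{equation}
with $S$ smooth and $C\ne0$. If $\nu$ is an integer, $|z|^\nu$ is replaced by $|z|^\nu\log|z|$. In this second alternative, $H$ is not of class $C^j$ for any $j\ge\nu$.
\end{theorem}

\subsection{Near the horizon}
We prepare the proofs with two lemmas. The first collects standard consequences of achronality.

\begin{lemma}\label{lem1}
Let $H$ be a stationary horizon.

{\rm(1)} If a point of a generator is not its initial point, then only one generator starts there.

{\rm(2)} Generators are orthogonal to $t$ and to the $\psi_i$.

{\rm(3)} On every generator $v\to\infty$. The set $\mathcal T$ of tangents to generators, normalized by $\ell(v)=1$, is closed, and it is compact modulo $G$.
\end{lemma}

\begin{proof}
(1) Otherwise $H$ would contain a broken null geodesic, whose ends are timelike related.

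(2) Let $K$ be one of the Killing fields, with flow $\phi$, and let $\gamma(\tau)$ be an affinely parametrized generator. Suppose $g(\gamma',K)\ne0$. Reversing $K$ if necessary, we may take this constant to be negative. The curve $\phi_{\delta\tau}(\gamma(\tau))$ lies in $H$, and its tangent has squared norm $2\delta\,g(\gamma',K)+\delta^2g(K,K)$. For small $\delta>0$ this is negative on a compact interval of $\tau$, which contradicts achronality.

(3) The null vectors over $H$ with $\ell(v)=1$ form a compact set modulo $G$. Hence generators exist for all large $v$. Geodesics depend continuously on their initial data and $H$ is closed, so $\mathcal T$ is closed.
\end{proof}

Any vector $\ell$ orthogonal to the $\psi_i$ with $\ell(v)=1$ satisfies
\begin{equation}
\ell(\varphi^i)=\omega^i-\psi^{ij}g_{jA}\,\ell(y^A)\,. \label{zam}
\end{equation}
The right-hand side extends smoothly to the axes.

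The second lemma concerns a singular differential equation. We include the proof because the dependence on parameters is needed in section 3.

\begin{lemma}\label{lem2}
Let $f(z,\eta)$ be smooth near $(0,\eta_0)$, with $f=0$ and $f_\eta=\beta>0$ at that point. Let $k\ge1$ be an integer with $|\beta-k|<1$, and put $V=z\partial_z+f\partial_\eta$. There are a constant $e$ and a smooth function $Z$, with $Z=0$ and $Z_\eta=1$ at $(0,\eta_0)$, such that
\begin{equation}
VZ=\beta Z+e\,z^k\,. \label{normal}
\end{equation}
If $f$ is jointly analytic in $(z,\eta)$ and a parameter, then $Z$ and $e$ can be chosen analytic, locally in that parameter.
\end{lemma}

\begin{proof}
Shift $\eta_0$ to $0$. Order the monomials $z^i\eta^j$ by total degree and then by decreasing $j$. The operator $V-\beta$ is triangular in this basis, with diagonal entries $i+(j-1)\beta$. These are nonzero except for $\eta$ and possibly $z^k$. Starting from $\eta$, we therefore obtain for each $N\ge k$ a polynomial $Z_N$ such that
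\[
(V-\beta)Z_N=ez^k+W\,,
\]
where $W$ vanishes to order $N+1$ at the origin.

The backward flow $\Phi_{-\tau}$ of $V$ contracts exponentially to the origin. Put
\[
Z=Z_N-\int_0^\infty e^{\beta\tau}\,W\circ\Phi_{-\tau}\,d\tau\,.
\]
Integration by parts shows that $V-\beta$ applied to the integral gives $W$, so Eq.~\eqref{normal} holds.

In the analytic case, for large $N$ the integral converges uniformly on a complex neighbourhood of the origin and of the parameter value. In the smooth case, we replace $Z_N$ by a Borel sum of the formal series, so that $W$ is flat. The integral then converges with all its derivatives, since the derivatives of $\Phi_{-\tau}$ grow at most exponentially.
\end{proof}

Consider a solution of $z\eta'=f(z,\eta)$ on $z>0$ that tends to $\eta_0$ as $z\to0$. Along it, Eq.~\eqref{normal} gives
\begin{equation}
Z=\frac{e\,z^k}{k-\beta}+c\,z^\beta\quad(\beta\ne k)\,,\qquad
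Z=z^k(c+e\log z)\quad(\beta=k)\,, \label{Zsol}
\end{equation}
for some constant $c$. Since $(z,Z)$ are smooth coordinates, the solution is smooth up to $z=0$ if and only if
\begin{equation}
E:=(k-\beta)\,Z\big(z_0,\eta(z_0)\big)-e\,z_0^k=0 \label{obstruction}
\end{equation}
at one small $z_0>0$. Otherwise $\eta$ is a smooth function plus a nonzero multiple of $z^\beta(1+o(1))$, with an extra factor $\log z$ when $\beta=k$.

\subsection{The proof}
\paragraph{Theorem \ref{thm1}(a).}
Consider any orbit $y_*$ with $u=0$, and define $\chi$ as in the statement. We have
\[
g(\chi,\chi)=-u+\psi_{ij}(\Omega^i-\omega^i)(\Omega^j-\omega^j)\,.
\]
So $\chi$ is null and orthogonal to $y_*$, and the Killing equation gives
\begin{equation}
\nabla_\chi\chi=-\tfrac12\nabla\,g(\chi,\chi)=\tfrac12\nabla u\qquad\text{on }y_*\,. \label{acc}
\end{equation}
The vector $\nabla u$ is orthogonal to the null vector $\chi$. Hence $w=0$ if and only if $\nabla u=2\kappa\chi$ for some $\kappa$, that is, if and only if $\nabla_\chi\chi=\kappa\chi$.

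Now let $y_*$ be fixed, and let $f$ be an invariant function with $\nabla f=c\chi$ on $y_*$. Using $\mathcal L_\chi df=0$, we find on $y_*$
\begin{equation}
\nabla_\mu(\nabla f\cdot\nabla f)=2c\,\chi^\nu\nabla_\nu\nabla_\mu f
=-2c^2\chi_\nu\nabla_\mu\chi^\nu=2c^2\kappa\,\chi_\mu\,. \label{master}
\end{equation}
The choice $f=u$, $c=2\kappa$ gives Eq.~\eqref{slicefree}.

For $F$ as in the statement, $\nabla F$ is both tangent and orthogonal to $y_*$. Therefore $\nabla F=g^{vF}\chi$ with $g^{vF}\neq0$. Equation~\eqref{zam} gives $g^{iF}=\Omega^ig^{vF}$. Contracting Eq.~\eqref{master} with $\nabla^\mu v$ gives the formula for $\kappa$.

\paragraph{Theorem \ref{thm1}(b).}
We begin with two observations.

First, suppose that a generator stays in one orbit. By Lemma~\ref{lem1}(2) its tangent is $\zeta$. So $u=0$, and the orbit is fixed by Eq.~\eqref{acc}.

Second, each point of a fixed orbit in $H$ is a non-initial point of a generator, namely the integral curve of $\chi$. By Lemma~\ref{lem1}(1), any generator that meets a fixed orbit lies in it.

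Let $\gamma$ be a generator starting at $v=0$, and let $y(v)$ be its image in the interval $H/G$. Suppose $y(v_1)=y(v_2)$ with $0<v_1<v_2$. An element of $G$ maps $\gamma(v_1)$ to $\gamma(v_2)$. By Lemma~\ref{lem1}(1) it maps $\gamma$ into itself, so $y$ has period $v_2-v_1$ on $[v_1,\infty)$.

The continuous function $y$ has an extremum inside $(v_1,v_2)$, so it takes equal values at arbitrarily close pairs of points there. It therefore has arbitrarily small periods on $[v_2,\infty)$, and is constant on that half-line. By the two observations, $\gamma$ lies in a fixed orbit.

In every other case $y$ is injective, hence strictly monotone. So in all cases $y(v)$ has a limit $y_*$.

Take any sequence $v_j\to\infty$. By Lemma~\ref{lem1}(3), a subsequence of the tangents $\ell(v_j)$ converges modulo $G$ to some $\ell_\infty\in\mathcal T$. The generator with initial tangent $\ell_\infty$ projects to $\lim_j y(v_j+v)=y_*$ for every $v\geq 0$. Thus $y_*$ is fixed and $\ell_\infty=\chi$. It follows that $\ell(v)\to\chi$ modulo $G$.

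Finally, differentiating $\ell(v)=1$ along $\gamma$ gives
\[
\kappa_\ell=-\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu v\,.
\]
This is a continuous invariant function of $\ell$, so $\kappa_\ell\to\kappa$. Equation~\eqref{zam} gives $d\varphi^i/dv\to\Omega^i$.

\paragraph{Theorem \ref{thm1}(c).}
Let $J$ be a component of the complement of the fixed orbits in $H/G$. A generator starting in $J$ stays in $J$ and runs monotonically to one of its ends. If it runs to the left, then by Lemma~\ref{lem1}(1) so does every generator starting to the left of its initial point. The same holds with left and right exchanged. So at most one point of $J$ separates the two behaviours, and (c) follows. \hfill$\square$

\medskip
The function $\kappa_\ell$ is the inaffinity surface gravity of Ref.~\cite{DelPorro}. Their normal surface gravity differs from it by the derivative along $\ell$ of an invariant function. Such a derivative tends to zero when $\ell\to\chi$, provided the horizon is $C^2$ near the limiting orbit. So both definitions converge to $\kappa(\gamma)$. For the same reason, a smooth change $v\to v+f(y)$ does not affect the limit.

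\paragraph{Theorem \ref{thm2}.}
\emph{Step 1: coordinates.}
Covectors $\xi_Ady^A$ at $y_*$ are orthogonal to $\chi$. So $g^{AB}$ is positive semidefinite of rank one there. Choose a coordinate $z$ with $g^{zz}>0$, taking the polar radius if $y_*$ is on an axis. Choose $x$ constant along $\nabla z$, with the sign fixed by $g^{vx}>0$. Then $g^{xz}=0$ identically. Put
\[
P=g^{xx}/g^{zz}\,,\qquad \sigma=(g^{zz}/g^{vx})(y_*)\,.
\]
Equation~\eqref{master} with $f=x$ gives $P=P_z=0$ and $\kappa=\sigma P_x/2$ at $y_*$.

By Eq.~\eqref{jacobi}, $u=\alpha P$ with $\alpha$ smooth and positive. Comparing with $\nabla u=2\kappa\chi$ gives $\alpha g^{zz}=\sigma^2$ at $y_*$. The volume density is $|z|^{m-1}$ times a smooth positive function, so $\Box u=\sigma^2(P_x^2+mP_{zz})$ at $y_*$. Hence
\begin{equation}
\epsilon=2P_{zz}/P_x^2\,. \label{epsP}
\end{equation}

For small $\delta>0$ the field $\chi-\delta\,\partial_x$ is timelike near $y_*$, because $g(\chi,\partial_x)=1/g^{vx}>0$ there. Its flow changes $x$ and preserves $z$. By achronality, $z$ is injective on $H/G$ near $y_*$. Thus $H/G$ is a continuous graph $x=X(z)$, and $z$ is monotone along generators.

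\emph{Step 2: a planar system.}
By Lemma~\ref{lem1}, generators near $y_*$ have tangents close to $\chi$. Their covectors are therefore proportional to $dx-q\,dz$, with $q$ small and $P(x,z)=-q^2$. Since $P_x\ne0$, this determines $x$ as a smooth function of $(z,q^2)$.

Hamilton's equations for $\frac12g^{zz}(P\xi_x^2+\xi_z^2)$, with $q=-\xi_z/\xi_x$, become
\begin{equation}
\frac{dz}{dv}=-\hat\sigma q\,,\qquad
\frac{dq}{dv}=\frac{\hat\sigma}{2}(P_z+qP_x)\,,\qquad
\frac{dx}{dv}=q\,\frac{dz}{dv}\,, \label{planar}
\end{equation}
where $\hat\sigma=g^{zz}/(g^{vx}-qg^{vz})$. The origin of the $(z,q)$ plane is an equilibrium. Its linearization has trace $\kappa$ and determinant $\sigma^2P_{zz}/2=\epsilon\kappa^2$. The eigenvalues and eigendirections are
\begin{equation}
\lambda_\pm=\frac\kappa2\big(1\pm\sqrt{1-4\epsilon}\big)\,,\qquad q=-\lambda_\pm z/\sigma\,.
\end{equation}

\emph{Step 3: each side is one trajectory.}
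Let $\epsilon\ne0$, so that the equilibrium is hyperbolic. Choose a small disc around it in which any trajectory that stays forever converges to the origin. On one side of $y_*$, take generators starting at points $z_j\to0$.

If one of them stays in the disc, it converges to the origin and traces that side of the horizon.

Otherwise all of them reach the boundary of the disc. There $|z|\ge\delta$ for some $\delta>0$ independent of $j$, because $q^2=-P(X(z),z)$ tends to zero with $z$. The generators cannot cross $z=0$, so for large $j$ they trace the range $|z_j|\le|z|\le\delta$. By Lemma~\ref{lem1}(1) they are pieces of a single trajectory, which tends to the origin as $v\to-\infty$.

\emph{Step 4: the three cases.}
If $\epsilon>1/4$, the origin is a focus. Then $q$ changes sign along the trajectory of Step 3, so $z$ is not monotone. This contradiction proves (i).

If $\epsilon<0$, the origin is a saddle. The trajectory lies on the stable or unstable manifold, and each of these is a smooth graph $q(z)$. Since $X'=q$, this proves (ii).

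If $0<\epsilon<1/4$, the origin is a repelling node. The trajectory either lies on the smooth strong unstable manifold, or is tangent to the $\lambda_-$ direction. In the latter case we may take $z>0$, and we put $q=z\eta$. Then $P_z+qP_x=zA(z,\eta)$, where $A$ is smooth and $A(0,\eta)=P_{zz}+\eta P_x$. Equation~\eqref{planar} becomes
\begin{equation}
z\eta'=f(z,\eta):=-\eta-\frac{A(z,\eta)}{2\eta}\,,\qquad
\eta\to\eta_0=-\frac{\lambda_-}{\sigma}\,. \label{BB}
\end{equation}
At $(0,\eta_0)$ we have $f=0$ and
\[
f_\eta=-1+\frac{P_{zz}}{2\eta_0^2}=\frac{\lambda_+}{\lambda_-}-1=\nu-2>0\,.
\]
Lemma~\ref{lem2} applies with $\beta=\nu-2$. Integrating $X'=z\eta$ and using Eq.~\eqref{Zsol} gives the two alternatives in (iii). By Taylor's theorem, Eq.~\eqref{expansion} is incompatible with $X\in C^j$ for $j\ge\nu$. \hfill$\square$

\section{Examples}
We first give conditions under which an event horizon exists, and then treat two families of non-circular metrics.

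\subsection{Metrics with an orthogonal polar angle}
Consider $\mathbb R\times(0,\infty)\times S^2$ with coordinates $\{v,r,\theta,\varphi\}$ and $\nabla v$ timelike. Suppose that
\[
g^{r\theta}=g^{v\theta}=0\,,\qquad g^{\theta\theta}>0\,,\qquad g^{vr}>0\,,
\]
and put $P=g^{rr}/g^{\theta\theta}$.

Suppose also that there is a smooth function $R_0(\theta)$, with minimum $r_m$, such that $P$ has the sign of $r-R_0(\theta)$ on $r\ge r_m$, and $P_r>0$ at $r=R_0$. Thus $r=R_0$ is the outer rotosurface. The event horizon is $H=\partial I^-(\{r\ge r_\infty\})$ for large $r_\infty$.

Fixed orbits in $r\ge r_m$ are the solutions of $P=P_\theta=0$, that is, the critical points of $R_0$. Taking $F=r$ in Eq.~\eqref{trick} and using Eq.~\eqref{epsP}, we obtain at these points
\begin{equation}
\kappa=\frac{g^{\theta\theta}P_r}{2g^{vr}}\,,\qquad
\Omega=\frac{g^{\varphi r}}{g^{vr}}\,,\qquad
\epsilon=\frac{2P_{\theta\theta}}{P_r^2}\,. \label{practical}
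\end{equation}

\begin{proposition}\label{prop}
{\rm(a)} $H$ is a stationary horizon. It is a continuous graph $r=R(\theta)$ with $r_m\le R\le R_0$. Moreover $R\ge L$ for every smooth axisymmetric function $L$ on $S^2$ with $L'^2+P(L,\theta)\le0$.

{\rm(b)} Suppose that the metric is symmetric under $\theta\to\pi-\theta$ and that $R_0'\ne0$ on $(0,\pi/2)$. Then every generator outside the fixed orbits converges to a minimum of $R_0$. On $(0,\pi/2)$, the function $R$ is smooth and $R'^2=-P(R,\theta)>0$.
\end{proposition}

\begin{proof}
(a) Where $r>R_0$ we have $u>0$ by Eq.~\eqref{jacobi}. So $\zeta+\delta\,\partial_r$ is timelike for small $\delta>0$, and these points can signal to $r\geq r_\infty$.

On $r=L$ the vector $\nabla(r-L)$ is causal. It is future-directed because $g^{vr}>0$. So future timelike curves cross $r=L$ only inwards, and $H$ lies in $r\ge L$. The constant $L=r_m$ is admissible.

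On the region $r_m\le r\le R_0$, the field $\nabla r-\delta\,\partial_r$ has squared norm $g^{rr}-2\delta+O(\delta^2)<0$. Its flow decreases $r$ and preserves $\theta$. By achronality, each radial line meets $H/G$ exactly once. The graph is closed, hence continuous.

Finally, $H$ is the boundary of the past of a closed set that it does not meet. Its generators are therefore future-inextendible \cite[Theorem 8.1.6]{Wald}.

(b) Along a generator, $dr/dv=g^{rr}/g^{vr}\le0$. Suppose that a generator outside the fixed orbits converged to a strict local maximum $\theta_*$ of $R_0$. Just before its limit it would have $r\le R_0<R_0(\theta_*)$, which is impossible because $r$ does not increase. By Theorem~\ref{thm1}, it therefore converges to a minimum.

It cannot cross the equator, since it would meet its mirror image, contrary to Lemma~\ref{lem1}(1). So each $\theta\in(0,\pi/2)$ is attained at a non-initial point of a generator. If $P=0$ there, then $q=0$ and $dq/dv\ne0$ in Eq.~\eqref{planar}, so $\theta$ would turn back. Hence $P<0$, and $R$ is smooth with $R'=q$.
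\end{proof}

\subsection{Generalized Kerr--Schild metric}
Replace the mass in the Kerr--Schild form of the Kerr metric by a smooth function $\mathcal M(r,\theta)>0$. This family contains the second example of Ref.~\cite{BabichevMazza}, and the exact solutions of Ref.~\cite{Fernandes} have the same form. With $\rho^2=r^2+a^2\cos^2\theta$, the relevant components are
\[
g^{vv}=-1-\frac{2r\mathcal M}{\rho^2}\,,\quad
g^{vr}=\frac{2r\mathcal M}{\rho^2}\,,\quad
g^{\varphi r}=\frac a{\rho^2}\,,\quad
g^{\theta\theta}=\frac1{\rho^2}\,,
\]
and $P=r^2+a^2-2r\mathcal M$.

Fixed orbits solve $r^2+a^2=2r\mathcal M$ and $\mathcal M_\theta=0$. At these points Eq.~\eqref{practical} gives
\begin{equation}
\kappa=\frac{r-\mathcal M-r\mathcal M_r}{r^2+a^2}\,,\qquad
\Omega=\frac a{r^2+a^2}\,,\qquad
\epsilon=-\frac{r\,\mathcal M_{\theta\theta}}{(r-\mathcal M-r\mathcal M_r)^2}\,.
\end{equation}
Under the hypotheses of Proposition~\ref{prop}(b), all generators outside the fixed orbits have the values of $\kappa$ and $\Omega$ taken at the innermost point of the rotosurface.

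\subsection{Disformed Kerr metric}
The disformed Kerr metric \cite{Anson,BenAchour} is obtained from the Kerr metric in Doran coordinates \cite{Doran} by replacing $-dT^2$ with $-(1+D)\,dT^2$, where $D>-1$. Put $v=\sqrt{1+D}\,T$, and set the rescaled mass $M/(1+D)$ equal to one. Then
\begin{equation}
ds^2=-dv^2+\rho^2d\theta^2+(r^2+a^2)\,s\,d\varphi^2
+\frac{\rho^2}{r^2+a^2}\big[dr+b\,(dv-\tilde a\,s\,d\varphi)\big]^2\,,
\end{equation}
where
\[
s=\sin^2\theta\,,\qquad \tilde a=a\sqrt{1+D}\,,\qquad b=\sqrt{2r(r^2+a^2)}/\rho^2\,.
\]
This is also the Doran-like solution of Ho\v{r}ava gravity in Ref.~\cite{DP}. The inverse metric has $g^{vv}=-1$, $g^{vr}=b$, $g^{\varphi r}=\tilde ab/(r^2+a^2)$ and $g^{\theta\theta}=1/\rho^2$, and
\begin{equation}
P=\Delta+\frac{2Da^2rs}{\rho^2}\,,\qquad \Delta=r^2-2r+a^2\,.
\end{equation}

Let $0<a<1$ and $h=\sqrt{1-a^2}$. For $D\ne0$, $P$ is strictly monotone in $s$, so fixed orbits occur only at the poles and on the equator. At the poles the radius is $r_p=1+h$, and
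\begin{equation}
\kappa_p=\frac h{2r_p}\,,\qquad \Omega_p=\frac{\tilde a}{2r_p}\,,\qquad
\epsilon_p=\frac{Da^2}{1-a^2}\,. \label{pole}
\end{equation}
On the equator the radius $r_e$ is the largest root of $r^3-2r^2+a^2r+2Da^2=0$, and
\begin{equation}
\kappa_e=\frac{r_e-1-Da^2/r_e^2}{\sqrt{2r_e(r_e^2+a^2)}}\,,\quad
\Omega_e=\frac{\tilde a}{r_e^2+a^2}\,,\quad
\epsilon_e=\frac{-2Da^2(r_e^2+a^2)}{r_e^3\,(r_e-1-Da^2/r_e^2)^2}\,. \label{equator}
\end{equation}
The conditions $\epsilon_p\le1/4$ and $\epsilon_e\le1/4$ are the bounds on the spin found in Ref.~\cite{Anson}. The first reads $a\le1/\sqrt{1+4D}$ for $D>0$.

\begin{theorem}\label{thm3}
Let $0<a<1$.

{\rm(a)} For $-1<D<0$ the event horizon exists. Every generator outside the equatorial fixed orbit has $\kappa(\gamma)=\kappa_p$ and $\Omega(\gamma)=\Omega_p$. If $\epsilon_e>1/4$, the horizon has a crease on the equator.

{\rm(b)} For $0<\epsilon_p<1/2$ the event horizon exists and is smooth away from the poles. Every generator outside the polar fixed orbits has $\kappa(\gamma)=\kappa_e$ and $\Omega(\gamma)=\Omega_e$.

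{\rm(c)} The horizon is $C^1$ for $0<\epsilon_p\le1/4$. It has conical points at the poles for $1/4<\epsilon_p<1/2$.

{\rm(d)} Fix $a$ with $3h^2+2h\ne2$. For all $\epsilon_p$ outside a discrete subset of $(0,1/4)$, the horizon has the singular form \eqref{expansion} at the poles. It is then not of class $C^j$ for any $j\ge2/(1-\sqrt{1-4\epsilon_p})$.
\end{theorem}

\begin{proof}
We have
\[
P_r=2(r-1)-2Da^2s\,\frac{r^2-a^2\cos^2\theta}{\rho^4}\,.
\]

(a) For $D<0$ this is positive on $r\ge r_p$, and $P(r_p,\theta)\le0$. So Proposition~\ref{prop} applies, with the minima of $R_0$ at the poles. Theorem~\ref{thm1} gives $\kappa(\gamma)$ and $\Omega(\gamma)$.

If $\epsilon_e>1/4$, Theorem~\ref{thm2}(i) shows that $R(\pi/2)<r_e$. Hence $R'^2=-P$ has a positive limit at the equator. By reflection symmetry the two one-sided slopes are opposite.

(b) For $D>0$, the function $P(r,\pi/2)$ is convex in $r$, and it equals $h^2(2\epsilon_p-1)<0$ at $r=1$. So $r_e>1$ is a simple root. On $r\ge r_e$ we have
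\[
P_r(r,\theta)\ge P_r(r,\pi/2)>0\,,
\]
and $P(r_e,\theta)\le0$. So Proposition~\ref{prop} applies, with the minimum of $R_0$ on the equator. Generators converge to the equator from both sides. Since $\epsilon_e<0$, Theorem~\ref{thm2}(ii) shows that the horizon is smooth there.

(c) If $\epsilon_p>1/4$, Theorem~\ref{thm2}(i) gives $R(0)<r_p$. Then $R'^2=-P$ has a positive limit at the pole, which is therefore a conical point.

If $\epsilon_p\le1/4$, consider the barrier
\begin{equation}
L=1+h\sqrt{1-s/2}\,.
\end{equation}
It satisfies $\Delta(L)=-h^2s/2$ and $L'^2=h^2s(1-s)/(4-2s)$. Since $L\ge1$, on $r=L$ we also have
\[
\rho^2=2L-(a^2+h^2/2)\,s\ge2L-s\ge L(2-s)\,.
\]
Using $Da^2=\epsilon_ph^2$, we obtain
\begin{equation}
L'^2+P(L,\theta)\le\frac{h^2s}{2(2-s)}\,(4\epsilon_p-1)\le0\,.
\end{equation}
By Proposition~\ref{prop}(a), $L\le R\le R_0$. Both bounds equal $r_p$ at the poles. So $R(0)=r_p$ and $R'\to0$, and the horizon is $C^1$.

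(d) Take $x=r-r_p$ and $z=\theta$. The two eigendirections at the pole are
\[
R'/\theta\to-\tfrac h2\big(1\pm\sqrt{1-4\epsilon_p}\big)\,.
\]
The bound $R\ge L=r_p-h\theta^2/4+O(\theta^4)$ excludes the upper sign. Hence $\eta=R'/\theta$ is a solution of Eq.~\eqref{BB}, whose right-hand side is analytic in $(z,\eta,\epsilon_p)$.

Near the equator, the horizon is the stable manifold of a saddle of an analytic system. It therefore depends analytically on $\epsilon_p$. The equation $R'=-\sqrt{-P}$ is regular on $(0,\pi/2)$, so $\eta(z_0)$ is analytic in $\epsilon_p$ for each $z_0\in(0,\pi/2)$.

By Lemma~\ref{lem2}, the quantity $E$ in Eq.~\eqref{obstruction} is then analytic near any given value of $\epsilon_p$. Let $\mathcal Z\subset(0,1/4)$ be the set of values for which $R$ is smooth up to $\theta=0$. We have shown that $\mathcal Z$ is locally the zero set of an analytic function. Since the interval is connected, $\mathcal Z$ is either discrete or all of $(0,1/4)$.

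It remains to find one value outside $\mathcal Z$. Take $\epsilon_p=3/16$, for which $\nu=4$. If $R$ were smooth up to $\theta=0$, we could write
\[
R=r_p+c_2\sin^2\theta+c_3\sin^3\theta+c_4\sin^4\theta+O(\theta^5)\,,\qquad c_2=-h/8\,.
\]
We insert this into $R'^2+P=0$, using $\rho^2=2R+\Delta(R)-a^2s$. At order $\sin^3\theta$ we get $(12c_2+2h)c_3=0$, so $c_3=0$. At order $\sin^4\theta$ we get
\begin{equation}
0=(16c_2+2h)\,c_4-3c_2^2+\frac{3h^2}{16}\,\frac{a^2-2hc_2}{2r_p}
=\frac{3h^2\,(2-2h-3h^2)}{128\,(1+h)}\,,
\end{equation}
because the coefficient of $c_4$ vanishes. This contradicts $3h^2+2h\ne2$.

Thus $\mathcal Z$ is discrete, and Theorem~\ref{thm2}(iii) completes the proof.
\end{proof}

For small $D>0$ the exponent $\nu$ is close to $1/\epsilon_p$. It tends to infinity in the Kerr limit, so the loss of smoothness is a high-order effect for small deformations.

\section{Summary}
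The inverse-metric formula of Ref.~\cite{Yang} applies well beyond Killing horizons. For any stationary horizon whose orbit space is an interval, one solves $u=w=0$ and evaluates Eq.~\eqref{trick} or Eq.~\eqref{slicefree} at the solutions. The late-time surface gravity and angular velocities of every generator are among the values so obtained. When there are finitely many fixed orbits, these quantities are piecewise constant, which gives an asymptotic form of the zeroth law and of rigid rotation. The invariant $\epsilon$ gives a necessary condition for a fixed orbit to lie on the horizon, and sets the order at which smoothness can fail there.

For the disformed Kerr metric, almost all generators share one explicit surface gravity. The critical spin marks the appearance of a crease or of conical points, and the black hole persists beyond it. For $D>0$ and spins below the critical one, the horizon is $C^1$ but generically not smooth, although the metric is analytic.

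Three questions remain open here. If the orbit space of the horizon is a circle or has higher dimension, generators need not converge to fixed orbits, and our argument does not apply. We have proved generic non-smoothness only for $D>0$. Our results are also purely classical, and we have not shown that $\kappa(\gamma)/2\pi$ is the temperature seen at infinity.

\end{document}
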